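\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\medbreak\noindent{\it Proof.} \rm}{\hfill$\square$\medbreak}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Residual plurisubharmonic functions and analytic discs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the stabilized residual function of an arbitrary plurisubharmonic singularity is determined by one-variable data, namely the singular boundary measures of its pull-backs by analytic discs. The same holds for envelopes of singularity types of positive mass on compact K\"ahler manifolds. This gives disc formulas for the non-pluripolar and the residual Monge--Amp\`ere masses, and a curve test for equality of masses. We also obtain a necessary and sufficient condition for two plurisubharmonic functions with pluripolar boundary unbounded loci to be joined by a geodesic.

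\medskip\noindent
{\sl Mathematics Subject Classification}: 32U05, 32U25, 32U35, 32W20, 32Q15
\end{abstract}

\section{Introduction}

The pluricomplex Green function of a domain can be recovered from the analytic discs that meet its pole. This goes back to Poletsky \cite{Po}, and there are similar formulas for many poles \cite{LS} and for singularities along complex spaces \cite{RS}. In each of them, a disc records orders of vanishing at the points where it meets the singular set.

Rashkovskii \cite{R} attached a Green-type function to every nonpositive plurisubharmonic ({\it psh}) function $\phi$ on a bounded domain $D\subset\C^n$. It is the {\it residual function}
$$g_\phi={\sup}^*\{w\in\PSH^-(D):\ w\le\phi+C_w\},$$
where $^*$ denotes upper semicontinuous regularization. Its counterpart on a compact K\"ahler manifold is the envelope of singularity type $P_\theta[\phi]$ \cite{RWN}, which governs the non-pluripolar Monge--Amp\`ere mass \cite{DDL}.

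Orders of vanishing do not determine these envelopes. Lelong numbers on all modifications determine the multiplier ideals \cite{BFJ}, but not the Monge--Amp\`ere mass \cite{Li}. Li and Xia \cite{LX} have even found an isolated singularity with zero Lelong number and positive residual mass, disproving a conjecture of Guedj and Rashkovskii. A duality between singularities and abstract additive functionals has since been developed in \cite{Hi}. We show that the missing information is still carried by curves, and that it lies on their boundaries.

Let $f:\D\to D$ be holomorphic with $\phi(f(0))>-\infty$. The least harmonic majorant of $\phi\circ f$ is the Poisson integral of a nonpositive measure on the unit circle. We denote by $\nu_f(\phi)\ge0$ the total variation of the singular part of this measure. If $\phi=\log|F|$, then $\nu_f(\phi)$ is the mass of the singular inner factor of $F\circ f$. The definition extends to discs of bounded characteristic $T_\theta(f)$ in a compact K\"ahler manifold.

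The residual function was introduced in \cite{R} in order to decide when $u_0,u_1\in\PSH^-(D)$ can be joined by a psh geodesic. The conjectured criterion was $g_{u_0}=g_{u_1}$. It would follow from the {\it rooftop equality} $P[\phi](\psi)=P(\psi,g_\phi)$, whose terms are recalled in Section~6. Both were proved for special singularities in \cite{R}, and in the Cegrell classes, under conditions on the boundary values, in \cite{ACLR}. See \cite{DN} for negative answers to related questions from \cite{R}. We find the correct form of both statements, with no restriction on the interior singularities.

\medskip
The main results are as follows; {\it q.e.} means outside a pluripolar set.

(i) For every $\phi\in\PSH^-(D)$, the least fixed point $\hat g_\phi\ge\phi$ of the operation $\phi\mapsto g_\phi$ satisfies
$$\hat g_\phi(z)=-\sup\{\nu_f(\phi):\ f(0)=z\}\quad\text{q.e.}$$
(Theorem~\ref{local}). If $D$ is B-regular and $\phi$ is bounded near each boundary point outside a pluripolar set, then $\hat g_\phi=g_\phi$.

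(ii) For every $\theta$-psh function $\phi$ on a compact K\"ahler manifold, the non-pluripolar mass is
$$\int_X\theta_\phi^n=\int_{\Sigma_\phi}\theta^n,\qquad \Sigma_\phi=\{x:\ \nu_f(\phi)\le T_\theta(f)\ \text{for all discs with } f(0)=x\}.$$
When the mass is positive, $P_\theta[\phi](x)=\inf_{f(0)=x}\{T_\theta(f)-\nu_f(\phi)\}$ q.e.\ (Theorem~\ref{compact}). In a K\"ahler class, $\phi$ has full mass if and only if $\nu_f(\phi)=0$ for quasi every disc (Corollary~\ref{test}).

(iii) The residual mass of an isolated singularity is an explicit multiple of the Euclidean volume swept out by the centres of certain discs. It vanishes exactly when $\nu_f(\phi)=0$ for quasi every disc (Theorem~\ref{isolated}). This is a valid substitute for the Guedj--Rashkovskii conjecture.

(iv) Under the boundary assumption in (i), $P[\phi](\psi)=P(\psi,g_{P(\phi,\psi)})$ (Theorem~\ref{roof}). Two such functions are joined by a geodesic if and only if they and their rooftop envelope have the same numbers $\nu_f$ on quasi every disc (Theorem~\ref{conn}). For $n\ge4$, the rooftop envelope cannot be omitted, even for germs (Theorem~\ref{germ}).

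\medskip
For a fixed point $\Phi$, all the obstacles $\min\{\Phi+k,0\}$ have the same psh envelope. We use this to solve Poletsky's extremal problem for them one after another, changing the disc in thinner and thinner annuli. The boundary values of the limit disc then fail to be uniformly integrable by the required amount. In one variable, the link between residual functions and singular measures is classical \cite{AL}; see \cite{NW} for related psh notions.

Section~2 introduces the numbers $\nu_f$, and Section~3 constructs the discs. Sections~4 and~5 contain the disc formulas. Sections~6 and~7 treat rooftops and geodesics, and Section~8 lists what remains open.

\section{Singular boundary measures}

We set $dd^c=\frac i\pi\partial\bar\partial$, and let $\sigma$ be normalized arc length on $\T=\partial\D$. Two settings are treated together:
\begin{itemize}
\item $X$ is a bounded domain in $\C^n$, $\omega=dd^c|z|^2$, and $\theta$ is $0$ or $\omega$;
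\item $(X,\omega)$ is a connected compact K\"ahler manifold, and $\theta$ is a smooth closed real $(1,1)$-form.
\end{itemize}
Let $\PSH^-(X,\theta)$ be the set of $\theta$-psh functions $\phi\le0$, $\phi\not\equiv-\infty$. In both settings, every pluripolar set lies in $\{\Psi=-\infty\}$ for some $\Psi\in\PSH^-(X,\omega)$; see \cite{GZ} for this and other standard facts.

If $h$ is upper semicontinuous and bounded above, $P_\theta(h)$ denotes its largest $\theta$-psh minorant, possibly $-\infty$. For $\phi\in\PSH^-(X,\theta)$, put
$$P_\theta[\phi]={\sup_{k\ge0}}^*P_\theta(\min\{\phi+k,0\}).$$
On a domain, $P_0[\phi]=g_\phi$.

For a holomorphic map $f:\D\to X$, write $f_r(\zeta)=f(r\zeta)$ and
$$T_\theta(f)=\int_\D\log\frac1{|\zeta|}\,f^*\theta .$$
We call $f$ a {\it disc}, with centre $f(0)$, if $T_\omega(f)<\infty$. Then $T_\theta(f_r)\to T_\theta(f)$ as $r\to1$. In a bounded domain every holomorphic map is a disc, and $T_\omega(f)=\|f-f(0)\|_{H^2}^2$. A property holds for {\it quasi every disc} if it holds for all discs centred outside some pluripolar set.

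Let $\phi\in\PSH^-(X,\theta)$, and let $f$ be a disc with $\phi(f(0))>-\infty$. Jensen's formula gives
\begin{equation}\label{jensen}
\phi(f(0))\le\int_\T\phi\circ f_r\,d\sigma+T_\theta(f_r),\qquad r<1.
\end{equation}
Choose $A\ge0$ with $\theta\le A\omega$, and let $p\le0$ be the Green potential of $Af^*\omega$. The function $\phi\circ f+p$ is subharmonic and nonpositive, so
\begin{equation}\label{riesz}
\phi\circ f+p=G-\cP[\lambda].
\end{equation}
Here $G\le0$ is a Green potential, $\lambda\ge0$ is a finite measure on $\T$, and $-\cP[\lambda]$, minus its Poisson integral, is the least harmonic majorant.

The circular means of $G$ and $p$ tend to $0$. Hence $\lambda$ is the weak limit of $-\phi\circ f_r\,d\sigma$, and it depends only on $\phi$ and $f$. We write $\lambda=\lambda'\sigma+\lambda^s$ with $\lambda^s\perp\sigma$, and define
$$\nu_f(\phi)=\lambda^s(\T).$$

\begin{lemma}\label{basic} The following properties hold.
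\begin{enumerate}
\item[(i)] $\nu_f$ is additive and positively homogeneous. If $\phi\le\psi+C$, then $\nu_f(\phi)\ge\nu_f(\psi)$.
\item[(ii)] $\phi(f(0))\le T_\theta(f)-\nu_f(\phi)$.
\item[(iii)] If $r_k\to1$, then $\liminf_k\int_\T\min\{\phi\circ f_{r_k}+k,0\}\,d\sigma\ge-\nu_f(\phi)$.
\item[(iv)] If $\phi_j\in\PSH^-(X,\theta)$ increase q.e.\ to $\phi\in\PSH^-(X,\theta)$, then $\nu_f(\phi_j)\to\nu_f(\phi)$ for quasi every disc.
\item[(v)] $\nu_f(P_\theta[\phi])=\nu_f(\phi)$ for quasi every disc.
\end{enumerate}
\end{lemma}

\begin{proof} Assertion (i) follows from the description of $\lambda$ as a weak limit. Letting $r\to1$ in (\ref{jensen}) gives (ii). By (\ref{riesz}),
$$-\min\{\phi\circ f+k,0\}\le\cP[\lambda^s]-G+(\cP[\lambda']-k)^+ .$$
The circular means of the last term are at most $\int(\lambda'-k)^+d\sigma$, which tends to $0$. This proves (iii).

For (iv), take $\Psi\in\PSH^-(X,\omega)$ equal to $-\infty$ on $\{\sup_j\phi_j<\phi\}$. Let $f$ be a disc at whose centre $\Psi$ and $\phi_1$ are finite. Then $\Psi\circ f$ is finite a.e., so $\phi_j\circ f\nearrow\phi\circ f$ a.e. The corresponding measures $\lambda_j$ decrease to a measure $\lambda_\infty\ge\lambda$, and therefore converge to it in total variation. Since $\phi_j\circ f+p\le-\cP[\lambda_\infty]$ for all $j$, the function $-\cP[\lambda_\infty]$ is a harmonic majorant of $\phi\circ f+p$. Thus $\lambda_\infty(\T)\le\lambda(\T)$, so $\lambda_\infty=\lambda$ and the singular parts converge.

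Finally, $\phi\le P_\theta(\min\{\phi+k,0\})\le\phi+k$, so (v) follows from (i) and (iv).
\end{proof}

\section{Construction of discs}

Let $\cA$ be the set of maps into $X$ that are holomorphic near $\overline\D$, and let $d$ be the distance defined by $\omega$. For $f\in\cA$, put
$$H(f,h)=\int_\T h\circ f\,d\sigma+T_\theta(f).$$
The theorem of Poletsky, Rosay and Magn\'usson \cite{Po,Ro,Ma} expresses $P_\theta(h)$ as the envelope of this functional. We need a version that keeps a given disc almost unchanged away from its boundary. Its proof combines iteration of affine discs, as in \cite{BS}, with gluing, as in \cite{DF}.

Let $U$ be a coordinate ball in which $\theta=dd^c\rho$, and let $\xi\in\C^n$. On the open set $U_\xi=\{x:\ x+\overline\D\xi\subset U\}$, define
$$M_{U,\xi}h(x)=\int_\T(h+\rho)(x+\tau\xi)\,d\sigma(\tau)-\rho(x).$$

\begin{lemma}\label{arc} Let $h$ be continuous, $f\in\cA$, and let $J\subsetneq\T$ be a closed arc with $f(J)\subset U_\xi$. For every neighbourhood $V\subset\C$ of $J$ and every $\eps>0$, there is $\tilde f\in\cA$ such that $\tilde f(0)=f(0)$, $d(\tilde f,f)<\eps$ on $\overline\D\setminus V$, and
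$$H(\tilde f,h)<H(f,h)+\int_J(M_{U,\xi}h-h)\circ f\,d\sigma+\eps .$$
\end{lemma}

\begin{proof} {\sl Coordinates along the disc.} There are $R>1$, a ball $B\subset\C^n$ about $0$, and a holomorphic map $F:R\D\times B\to X$ with $F(\zeta,0)=f(\zeta)$ and $\partial_xF(\zeta,0)$ invertible. Indeed, the graph of $f$ has a Stein neighbourhood \cite{Siu}. A holomorphic frame of $f^*TX$ extends to vertical vector fields there, and we compose their flows. Write $F^*\theta=dd^c\tilde\rho$.

After shrinking $V$ and $B$, we may assume that $V$ is simply connected, $0\notin\overline V$, $f(\overline V)\subset U_\xi$, and that near $\overline V\times\overline B$ the map $F$ takes values in $U$ and
$$F(\zeta,x)=f(\zeta)+L(\zeta)\bigl(x+Q(\zeta,x)\bigr),\qquad \tilde\rho-\rho\circ F=\Ree\Theta .$$
Here $L,Q,\Theta$ are holomorphic, $L$ is invertible, and $Q=O(|x|^2)$.

Take a neighbourhood $V'\Subset V$ of $J$ and a function $\chi\in C_0^\infty(V)$, $0\le\chi\le1$, equal to $1$ near $\overline{V'}$. Put $D_0=\D\setminus\overline{V'}$ and $D_1=\D\cap V$. For $c\in H^\infty(D_0\cap D_1)$, let $Kc$ be the Cauchy transform of $c\,\partial\chi/\partial\bar\zeta$, extended by zero, and set
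$$A_0c=\chi c-Kc+Kc(0),\qquad A_1c=(\chi-1)c-Kc+Kc(0).$$
The operators $A_i:H^\infty(D_0\cap D_1)\to H^\infty(D_i)$ are bounded. They satisfy $A_0c-A_1c=c$ and $A_0c(0)=0$.

\smallskip
{\sl Gluing.} Given a small $\eta>0$, choose an open arc $J'$ with $J\subset J'\subset V'$ and $\sigma(J'\setminus J)<\eta$. Take an outer function $\beta_0$, continuous on $\overline\D$, with $|\beta_0|\le1$, $|\beta_0|=1$ on $J$, and $|\beta_0|<\eta$ on $\T\setminus J'$. For large $N$, the function $\beta=\zeta^N\beta_0$ satisfies $|\beta|\le\eta$ on $D_0$. The terms $O(\eta)$ and $o(1)$ below refer to $\eta\to0$ and are uniform in such $N$.

By the contraction principle, the equation $c=\beta L^{-1}\xi-Q(\cdot,A_0c)$ has a solution $c=O(\eta)$ in $H^\infty(D_0\cap D_1,\C^n)$. The formulas
$$e=F(\cdot,A_0c)\ \text{ on }D_0,\qquad e=f+\beta\xi+LA_1c\ \text{ on }D_1$$
then agree on the overlap. They define a holomorphic map $e:\D\to X$ with $e(0)=f(0)$.

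To compare characteristics, put $c_1=\Theta(\cdot,A_0c)-\Theta(\cdot,0)=O(\eta)$ on $D_0\cap D_1$. The formulas
$$q=\tilde\rho(\cdot,A_0c)-\tilde\rho(\cdot,0)-\Ree A_0c_1\ \text{ on }D_0,\qquad q=\rho\circ e-\rho\circ f-\Ree A_1c_1\ \text{ on }D_1$$
also agree on the overlap. We have $q(0)=0$ and $dd^cq=e^*\theta-f^*\theta$. By Jensen's formula, $H(e_r,h)-H(f_r,h)$ is the mean of $h\circ e-h\circ f+q$ over $|\zeta|=r$. Uniformly on $\D$,
$$h\circ e-h\circ f+q=\chi\,\bigl[(h+\rho)(f+\beta\xi)-(h+\rho)(f)\bigr]+o(1).$$

The first term on the right is continuous on $\overline\D$. By equidistribution of $\zeta^N$, its integral over $\T$ tends, as $N\to\infty$, to
$$\int_\T\int_\T\chi\,\bigl[(h+\rho)(f+\tau|\beta_0|\xi)-(h+\rho)(f)\bigr]\,d\sigma(\tau)\,d\sigma=\int_J(M_{U,\xi}h-h)\circ f\,d\sigma+o(1).$$
It remains to take $\eta$ small, then $N$ large, and then $\tilde f=e_r$ with $r$ close to $1$.
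\end{proof}

\begin{proposition}\label{approx} Let $h$ be upper semicontinuous and bounded above, $f\in\cA$, and $a>H(f,P_\theta(h))$. For any $r<1$ and $\eps>0$, there is $\tilde f\in\cA$ such that $\tilde f(0)=f(0)$, $d(\tilde f,f)<\eps$ on $r\overline\D$, and $H(\tilde f,h)<a$.
\end{proposition}

\begin{proof} Let $Mh(x)$ be the infimum of $M_{U,\xi}h(x)$ over all pairs $(U,\xi)$ with $x\in U_\xi$. The function $Mh\le h$ is upper semicontinuous, and $M$ commutes with decreasing limits. Hence the iterates $M^kh$ decrease to a fixed point of $M$. By the sub-mean value inequality, this fixed point is $\theta$-psh or $-\infty$, so it is at most $P_\theta(h)$. Thus $H(f,M^kh)<a$ for some $k$.

By induction, it suffices to find $\tilde f$ under the assumption $H(f,Mh)<a$. Approximating $h$ from above, we may assume that $h$ is continuous.

Choose a continuous function $v>Mh\circ f$ on $\T$ with $\int v\,d\sigma+T_\theta(f)<a$. Each point of $\T$ has a neighbourhood on which $M_{U,\xi}h\circ f<v$ for one pair $(U,\xi)$. Finitely many disjoint closed arcs $J_i$, each lying in such a neighbourhood, cover $\T$ up to arbitrarily small measure. We can therefore arrange that
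$$H(f,h)+\sum_i\int_{J_i}(M_{U_i,\xi_i}h-h)\circ f\,d\sigma<a .$$
Apply Lemma~\ref{arc} to these arcs in turn, using disjoint neighbourhoods that miss $r\overline\D$. Each step changes the map arbitrarily little on $r\overline\D$ and on the remaining arcs, so the strict inequality is preserved.
\end{proof}

\begin{theorem}\label{disc} Let $\phi\le\Phi$ belong to $\PSH^-(X,\theta)$, with $P_\theta[\Phi]=\Phi$. If $X$ is compact, assume that $\theta+dd^c\phi\ge\delta\omega$ for some $\delta>0$. If $\phi(x)>-\infty$ and $a>\Phi(x)$, then there is a disc $f$ centred at $x$ with
$$T_\theta(f)-\nu_f(\phi)\le a .$$
\end{theorem}

\begin{proof} Put $h_k=\min\{\Phi+k,0\}$, so that $P_\theta(h_k)=\Phi$ for all $k\ge0$. We construct $f^k\in\cA$ with $f^k(0)=x$ and $H(f^k,h_k)<a$, starting from $f^0\equiv x$.

Suppose that $f^k$ is given. By Fatou's lemma, we can choose $r_k<1$, larger than all previous radii and than $1-2^{-k}$, with $H(f^k_{r_k},h_k)<a$. Let $r_k'=(1+r_k)/2$. By Fatou's lemma and the Cauchy estimates, there is $\eps_k>0$ such that every holomorphic $f:\D\to X$ with $d(f,f^k)\le\eps_k$ on $r_k'\overline\D$ satisfies
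\begin{equation}\label{key}
H(f_{r_k},h_k)<a .
\end{equation}
We also require that $\eps_k\le\eps_{k-1}/2$ for $k\ge1$, and that the closed $\eps_k$-neighbourhood of $f^k(\overline\D)$ be compact in $X$. Since
$$H(f^k,P_\theta(h_{k+1}))=H(f^k,\Phi)\le H(f^k,h_k)<a,$$
Proposition~\ref{approx} provides $f^{k+1}$ with $d(f^{k+1},f^k)<\eps_k/2$ on $r_k'\overline\D$.

The maps $f^k$ converge locally uniformly to a holomorphic map $f:\D\to X$, which satisfies $f(0)=x$ and (\ref{key}) for every $k$. In the compact case, apply (\ref{jensen}) to the $(\theta-\delta\omega)$-psh function $\phi\le h_k$. This gives
$$\delta\,T_\omega(f_{r_k})\le a-\phi(x).$$
So $f$ is a disc in both settings. Letting $k\to\infty$ in (\ref{key}) and using Lemma~\ref{basic}(iii), we get $T_\theta(f)-\nu_f(\Phi)\le a$. Finally, $\nu_f(\phi)\ge\nu_f(\Phi)$.
\end{proof}

\section{A disc formula for residual functions}

Let $D\subset\C^n$ be a bounded domain and $\phi\in\PSH^-(D)$. Set $g^0=\phi$ and $g^{\alpha+1}=g_{g^\alpha}$, and take regularized suprema at limit ordinals. The numbers $\int_D\exp g^\alpha$ increase strictly until a fixed point is reached, so this happens at a countable ordinal. The fixed point, denoted by $\hat g_\phi$, is the least $\Phi\in\PSH^-(D)$ with $\Phi\ge\phi$ and $g_\Phi=\Phi$.

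Thus $\hat g_\phi=g_\phi$ whenever $g_{g_\phi}=g_\phi$. This is known for small unbounded loci on B-regular domains \cite[Thm.~3.6]{R}, and in Cegrell's class $\mathcal N$ \cite{ACLR}. Corollary~\ref{idem} below gives another case.

\begin{theorem}\label{local} For every $\phi\in\PSH^-(D)$ and quasi every $z\in D$,
\begin{equation}\label{formula}
\hat g_\phi(z)=-\sup\{\nu_f(\phi):\ f:\D\to D\text{ holomorphic},\ f(0)=z\}.
\end{equation}
For $\phi,\psi\in\PSH^-(D)$, we have $\hat g_\phi\le\hat g_\psi$ if and only if $\nu_f(\phi)\ge\nu_f(\psi)$ for quasi every disc.
\end{theorem}

\begin{proof} Countable unions of pluripolar sets are pluripolar. Hence Lemma~\ref{basic}(iv), (v) and transfinite induction give
\begin{equation}\label{same}
\nu_f(\hat g_\phi)=\nu_f(\phi)\quad\text{for quasi every disc.}
\end{equation}
Now Lemma~\ref{basic}(ii), applied to $\hat g_\phi$, gives the inequality $\le$ in (\ref{formula}). Theorem~\ref{disc}, with $\theta=0$ and $\Phi=\hat g_\phi$, gives the reverse inequality wherever $\phi(z)>-\infty$. The last assertion follows from (\ref{formula}) in one direction, and from (\ref{same}) and Lemma~\ref{basic}(i) in the other.
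\end{proof}

\begin{remark}{\rm For $\phi=\log|z|$ in $\D$, the supremum at $z=e^{-t}$ is attained by $f(\zeta)=\exp(-t\frac{1+\zeta}{1-\zeta})$, a disc that avoids the pole.

An exceptional set is needed in (\ref{formula}). The function $\max\{\log|z_1|,-|\log|z_2||^{1/2}\}$ has zero residual function in the ball, but it equals $\log|z_1|$ on $\{z_2=0\}$.}
\end{remark}

\section{Monge--Amp\`ere masses}

Let $(X,\omega)$ be compact K\"ahler of dimension $n$, and let $\theta_\phi^n$ be the non-pluripolar product $\langle(\theta+dd^c\phi)^n\rangle$. This product is multilinear \cite{BEGZ}. We use three further known facts about $\phi,\psi\in\PSH^-(X,\theta)$.

\begin{enumerate}
\item[(M1)] If $\phi\le\psi+C$, then $\int\theta_\phi^n\le\int\theta_\psi^n$ \cite{WN}. If also $\int\theta_\psi^n>0$, then equality holds if and only if $P_\theta[\phi]=P_\theta[\psi]$ \cite[Thm.~1.3]{DDL}.
\item[(M2)] $P_\theta[\phi]$ has the same mass as $\phi$. If this mass is positive, then $P_\theta[P_\theta[\phi]]=P_\theta[\phi]$ \cite[Rem.~2.5, Thm.~3.12]{DDL}.
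\item[(M3)] $\theta^n_{P_\theta[\phi]}$ is the restriction of $\theta^n$ to $\{P_\theta[\phi]=0\}$ \cite[\S3]{DT}.
\end{enumerate}

Let $\Sigma_\phi$ be the set of points $x$ such that $\phi(x)>-\infty$ and $\nu_f(\phi)\le T_\theta(f)$ for every disc centred at $x$.

\begin{theorem}\label{compact} For every $\phi\in\PSH^-(X,\theta)$, the set $\Sigma_\phi$ is Lebesgue measurable and
$$\int_X\theta_\phi^n=\int_{\Sigma_\phi}\theta^n .$$
If this mass is positive, then for quasi every $x\in X$,
$$P_\theta[\phi](x)=\inf\{T_\theta(f)-\nu_f(\phi):\ f(0)=x\}.$$
\end{theorem}

\begin{proof} Denote the infimum by $I(x)$. Put $\theta_j=\theta+\omega/j$ and $\Phi_j=P_{\theta_j}[\phi]$. These functions decrease to some $\Phi\in\PSH^-(X,\theta)$ with $\Phi\ge\phi$.

By Lemma~\ref{basic}(ii) and (v), quasi every disc satisfies
$$\Phi_j(f(0))\le T_\theta(f)+T_\omega(f)/j-\nu_f(\phi)\quad\text{for all }j.$$
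Hence $\Phi\le I$ q.e. Conversely, $\theta_j+dd^c\phi\ge\omega/j$, so $P_{\theta_j}[\Phi_j]=\Phi_j$ by (M2). Since $T_\theta\le T_{\theta_j}$, Theorem~\ref{disc} gives $I\le\Phi_j$ wherever $\phi$ is finite. Thus $I=\Phi$ q.e.

The constant disc gives the value $0$, so $\Sigma_\phi=\{I=0\}$. This set differs from $\{\Phi=0\}$ by a pluripolar set. By (M2) and (M3),
$$\int_X(\theta_j)^n_\phi=\int_{\{\Phi_j=0\}}\theta_j^n .$$
The sets $\{\Phi_j=0\}$ decrease to $\{\Phi=0\}$. Letting $j\to\infty$ proves the mass formula.

By multilinearity, (M1) and (M2),
$$\int\theta_\phi^n\le\int\theta_\Phi^n\le\int(\theta_j)_{\Phi_j}^n=\int(\theta_j)_\phi^n\longrightarrow\int\theta_\phi^n .$$
If the mass is positive, (M1) now gives $\Phi\le P_\theta[\Phi]=P_\theta[\phi]$. The reverse inequality holds because $P_\theta[\phi]\le\Phi_j$ for all $j$.
\end{proof}

\begin{corollary}\label{test} Let $\phi,\psi\in\PSH^-(X,\theta)$, with $\phi\le\psi+C$ and $\int\theta_\psi^n>0$. Then $\int\theta_\phi^n=\int\theta_\psi^n$ if and only if $\nu_f(\phi)=\nu_f(\psi)$ for quasi every disc. In particular, $\phi\in\PSH^-(X,\omega)$ has full mass if and only if its boundary measure is absolutely continuous on quasi every disc.
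\end{corollary}

\begin{proof} Necessity follows from (M1) and Lemma~\ref{basic}(v). Sufficiency follows from the mass formula.
\end{proof}

We now turn to isolated singularities. Let $\B$ be the unit ball of $\C^n$.

\begin{theorem}\label{isolated} Let $\phi\le0$ be psh near $\overline\B$ and locally bounded outside $0$. Let $\Omega_t$ be the set of centres of the discs $f:\D\to\B$ such that $f(0)\ne0$ and
$$t\,\nu_f(\phi)>\|f-f(0)\|_{H^2}^2 .$$
Then, for all sufficiently small $t>0$,
$$(dd^c\phi)^n(\{0\})=n!\Bigl(\frac2{\pi t}\Bigr)^n\operatorname{Vol}(\Omega_t).$$
This mass is zero if and only if $\nu_f(\phi)=0$ for quasi every disc in $\B$.
\end{theorem}

\begin{proof} Choose a K\"ahler form $\omega$ on $\mathbb P^n$ equal to $dd^c|z|^2$ on $\B$. For instance, glue $|z|^2$ to $10\log\frac{1+|z|^2}3$ by a regularized maximum in $\{|z|<2\}$.

Glue $\phi$, by a maximum in $\{\frac18<|z|<\frac14\}$, to a large multiple of $\log|6z|$. Subtracting a constant and cutting off, we get a quasi-psh function $\psi\le0$ on $\mathbb P^n$ that vanishes outside $\frac12\B$ and differs from $\phi$ by a bounded function on $\B$. For small $t$ we have $\omega+t\,dd^c\psi\ge\omega/2$. Put $\Phi=P_\omega[t\psi]$; it also vanishes outside $\frac12\B$.

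The full Monge--Amp\`ere measure of $t\psi$ has total mass $\int\omega^n$. By Demailly's comparison theorem \cite{De}, its pluripolar part is an atom at $0$ of mass $t^n(dd^c\phi)^n(\{0\})$. Hence (M2) and (M3) give
$$t^n(dd^c\phi)^n(\{0\})=\int_{\{\Phi<0\}}\omega^n=n!\,(2/\pi)^n\operatorname{Vol}\{\Phi<0\}.$$

By Theorem~\ref{compact}, $\Omega_t\subset\{\Phi<0\}$ up to a pluripolar set. For the converse, let $w\in\PSH^-(\B,\omega)$ satisfy $w\le\Phi+C$. Then $\max\{w,\Phi\}$ extends by zero to an $\omega$-psh function on $\mathbb P^n$, so $w\le\Phi$ by (M2). Thus Theorem~\ref{disc} applies with $X=\B$ and $\theta=\omega$. It gives $\{\Phi<0\}\setminus\{0\}\subset\Omega_t$, which proves the formula.

The last assertion follows from the formula and from Corollary~\ref{test} applied to $t\psi$.
\end{proof}

For $\phi=\log|z|$, the set $\Omega_t$ is the ball $\{2|z|^2<t\}$ up to a null set, and the formula gives the mass $1$.

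\section{Asymptotic rooftops}

We return to a bounded domain $D\subset\C^n$ and use the notation of \cite{R}. The {\it rooftop envelope} $P(\phi,\psi)$ is the largest psh minorant of $\min\{\phi,\psi\}$, and
$$P[\phi](\psi)={\sup_C}^*P(\phi+C,\psi).$$
A subscript $D'$ means that the envelope is taken in $D'\subset D$. The {\it boundary unbounded locus} $BL(\phi)$ is the set of points of $\partial D$ near which $\phi$ is unbounded.

Our first lemma is a gluing statement of the kind familiar in fine potential theory.

\begin{lemma}\label{glue} Let $u,a,b$ be psh in a domain, with $a\le b$ on $S=\{-M-1\le u\le-M\}$. The function $w$ equal to $\max\{a,b\}$ on $\{u\ge-M\}$ and to $b$ elsewhere agrees a.e.\ with a psh function.
\end{lemma}

\begin{proof} By truncating $a$ and $b$ and passing to a decreasing limit, we may assume that they are locally bounded. Then $b$, $m=\max\{a,b\}$ and $\eta=\min\{1,(u+M+1)^+\}$ belong to $W^{1,2}_{loc}$, and $w=\eta m+(1-\eta)b$.

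For $\xi\in\C^n$, put $E(v,\varphi)=-\Ree\int\partial_\xi v\,\overline{\partial_\xi\varphi}$. This is nonnegative if $v$ is locally bounded and psh and $\varphi\ge0$ is a compactly supported $W^{1,2}$ function. We have $\nabla\eta=0$ a.e.\ outside $S$, while $m-b$ and its gradient vanish a.e.\ on $S$. Hence, for every test function $\varphi\ge0$,
$$E(w,\varphi)=E(m,\eta\varphi)+E(b,(1-\eta)\varphi)\ge0 .$$
So $dd^cw\ge0$.
\end{proof}

\begin{proposition}\label{comp} Let $u,v\in\PSH^-(D)$ satisfy $u-C_0\le v\le g_u$. Assume that either
\begin{enumerate}
\item[(1)] $D'\Subset D$ is a subdomain, or
\item[(2)] $D'=D$ is B-regular and $BL(u)$ is pluripolar.
\end{enumerate}
Then $P_{D'}[u](v)=v$ on $D'$.
\end{proposition}

\begin{proof} We may assume that $u\le v$. Fix a closed ball $K\subset D'$, and put $g_C=P(u+C,0)\ge u$ for $C\ge0$. We first claim that for all $A,\eps>0$ there are $w\in\PSH^-(D')$ and $C'\ge A$ such that
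\begin{equation}\label{claim}
w\le u+C',\qquad w\le\max\{v,-A\},\qquad\int_K(v-w)^+<\eps .
\end{equation}

Take $t>0$ small and $M\ge(A+1)/t$. Put $S=D'\cap\{-M-1\le u\le-M\}$ and $L=M+1+A$, and fix a ball $B\Supset D$. There are $\chi\in\PSH^-(B)$, with arbitrarily small norm in $L^1(K)$, and $C\ge0$ such that at each point of $S$,
\begin{equation}\label{either}
g_C\ge g_u-1\quad\text{or}\quad\chi\le-L .
\end{equation}

To see this in case (1), note that $\max\{g_C,-M-1\}$ increases q.e.\ to $\max\{g_u,-M-1\}$. By \cite{BT}, the convergence is uniform on $\overline{D'}$ outside an open set $O$ of arbitrarily small capacity. Let $\chi$ be $L$ times the relative extremal function of $O$ in $B$.

In case (2), take a small multiple $\Psi$ of a function in $\PSH^-(B)$ equal to $-\infty$ on $BL(u)$, and put $U=\{\Psi<-L\}$. Near each $p\in\partial D\setminus U$, we can glue $u$ to a multiple of a strong psh barrier at $p$. This shows that $g_C>-1$ near $p$ for large $C$. By compactness, for large $C$ we have $g_C>-1\ge g_u-1$ on $D\setminus U$ outside a fixed compact subset of $D$. Treat this compact set as in case (1), and add $\Psi$ to $\chi$. This proves (\ref{either}).

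Now put $a=v+tu+\chi$ and $b=g_C-A$. On $S$, the two alternatives in (\ref{either}) give respectively
$$a\le g_u-tM\le b\qquad\text{and}\qquad a\le-L\le u-A\le b .$$
Let $w$ be the psh function provided by Lemma~\ref{glue}. Then $w\le\max\{v,-A\}$ and $w\le u+\max\{C,M\}$. Almost everywhere,
$$v-w\le t|u|+|\chi|+(|u|+A)\mathbf 1_{\{u<-M\}} .$$
Choosing $t$ small, then $M$ large, then $\chi$ small proves (\ref{claim}).

Next we average over widely separated scales. Fix $N$ and put $A_1=1$. For $1\le i\le N$, choose $w_i$ and $C_i$ by (\ref{claim}) with $A=A_i$, and put $A_{i+1}=NC_i$. Then
\begin{itemize}
\item $w_i\le v$ where $|v|\le A_i$;
\item $w_i\le v+C_i\le v+|v|/N$ where $|v|\ge A_{i+1}$;
\item $w_i\le0=v+|v|$ where $A_i<|v|<A_{i+1}$.
\end{itemize}
At any point, the third case occurs for at most one index. Therefore the psh function
$$w=\frac1N\sum_{i=1}^Nw_i+\frac2N\,v$$
satisfies $w\le v$ and $w\le u+\max_iC_i$. Hence $w\le P_{D'}[u](v)\le v$. Since $\int_K(v-w)\le\eps+\frac2N\int_K|v|$, and $\eps,N,K$ are arbitrary, the proof is complete.
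\end{proof}

\begin{corollary}\label{idem} In case (1), $\hat g_u\le g_{u,D'}$ on $D'$. In case (2), $\hat g_u=g_u$.
\end{corollary}

\begin{proof} Choose $D'\Subset D''\Subset D$ in case (1), and $D''=D$ in case (2). Suppose that $\Phi\in\PSH^-(D)$ satisfies $u\le\Phi$ on $D$ and $\Phi\le g_{u,D''}$ on $D''$. Let $w\in\PSH^-(D)$ satisfy $w\le\Phi+C$ with $C\ge0$.

The function $v=\max\{w,u\}-C$ lies between $u-C$ and $\Phi$, and $v\le-C$. Proposition~\ref{comp}, applied in $D''$, gives $v=P_{D'}[u](v)\le g_{u,D'}-C$. Thus $w\le g_{u,D'}$, and so $g_\Phi\le g_{u,D'}$. The assertion follows by transfinite induction, carried out for all $D'$ at once in case (1).
\end{proof}

\begin{theorem}\label{roof} Let $D$ be B-regular, and let $\phi,\psi\in\PSH^-(D)$ have pluripolar boundary unbounded loci. Then
$$P[\phi](\psi)=P(\psi,g_{P(\phi,\psi)}).$$
\end{theorem}

\begin{proof} Put $u=P(\phi,\psi)$ and $v=P(\psi,g_u)$. For $C\ge0$ we have $P(\phi+C,\psi)\le u+C$. Hence, with no assumption on the loci,
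\begin{equation}\label{easy}
P[\phi](\psi)\le P(\psi,g_{P(\phi,\psi)}).
\end{equation}
Since $u\ge\phi+\psi$, the set $BL(u)$ is pluripolar. Also $u\le v\le g_u$. By Proposition~\ref{comp}, $v=P[u](v)\le P[\phi](\psi)$.
\end{proof}

\section{Geodesics}

Let $D$ be a bounded hyperconvex domain and $u_0,u_1\in\PSH^-(D)$. Consider the largest nonpositive psh function on $D\times\{0<\log|\zeta|<1\}$ whose upper limits on the two boundary circles are at most $u_0$ and $u_1$. Its slices $u_t$, $t=\log|\zeta|$, form the {\it geodesic}. It {\it joins} $u_0$ and $u_1$ if $u_t\to u_j$ in $L^1_{loc}$ as $t\to j$. By \cite[Thm.~8.1]{R}, which adapts \cite{Da}, this happens if and only if
\begin{equation}\label{darvas}
P[u_1](u_0)=u_0\quad\text{and}\quad P[u_0](u_1)=u_1 .
\end{equation}

\begin{theorem}\label{conn} Let $D$ be B-regular, $u_0,u_1\in\PSH^-(D)$, and $u=P(u_0,u_1)$. Consider the following conditions:
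\begin{enumerate}
\item[(a)] $u_0$ and $u_1$ are joined by a geodesic;
\item[(b)] $g_{u_0}=g_{u_1}=g_u$;
\item[(c)] $\nu_f(u_0)=\nu_f(u_1)=\nu_f(u)$ for quasi every disc.
\end{enumerate}
If $BL(u_0)\cup BL(u_1)$ is pluripolar, the three conditions are equivalent. In general, each of (a) and (b) implies (c), and (c) implies that $u_0$ and $u_1$ are joined by a geodesic in every hyperconvex domain $D'\Subset D$.
\end{theorem}

\begin{proof} By Theorem~\ref{local}, (c) means that $\hat g_{u_0}=\hat g_{u_1}=\hat g_u$. Since $u\le u_j$, this is equivalent to $u_0,u_1\le\hat g_u$. The latter follows from (b), and also from (a) by (\ref{darvas}) and (\ref{easy}).

If the boundary loci are pluripolar, then (c) implies (b) by Corollary~\ref{idem}, and (b) implies (\ref{darvas}) by Theorem~\ref{roof}.

In general, let $D'\Subset D''\Subset D$. By (c) and Corollary~\ref{idem}, $u\le u_j\le g_{u,D''}$ on $D''$. Proposition~\ref{comp} gives $u_j=P_{D'}[u](u_j)\le P_{D'}[u_{1-j}](u_j)$, which is (\ref{darvas}) in $D'$.
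\end{proof}

When $u_0\le u_1+C$, the function $u$ has the same singularity as $u_0$. So, for pluripolar boundary loci, the criterion $g_{u_0}=g_{u_1}$ is correct for comparable singularities. For other pairs the third function is needed, however small the domain.

\begin{theorem}\label{germ} For $n\ge4$ there are negative psh functions $u_0,u_1$ near $0\in\C^n$, locally bounded outside two hyperplanes, with the following property. In every sufficiently small ball centred at $0$, we have $g_{u_0}=g_{u_1}$, but no geodesic joins $u_0$ and $u_1$.
\end{theorem}

\begin{proof} We work in the polydisc of radius $\frac12$ in $\C^4$, with coordinates $(x,y,z,s)$. Additional variables are kept constant throughout. Put $\ell=\log\max\{|x|,|y|\}$.

\smallskip
{\sl The functions.} Let $m_k=2^k$ and $N_k=km_k$, and let $(r_k)$ be a sequence in $\{\frac13,\frac14,\dots\}$ that takes each value infinitely often. Put $\gamma_k(s)=(s/r_k)^{N_k}$, $c_k=e^{\gamma_k}$, and
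$$b_k^\pm(\eta,s)=\delta_k\Bigl(1+2\sum_{l=1}^{m_k-1}c_k(s)^{\pm l}\eta^l\Bigr).$$
Here $\delta_k>0$ is so small that $|b_k^\pm|<2^{-k}$ for $|\eta|\le2$ and $|s|\le\frac12$. The negative psh functions
$$V_j^\pm(\eta,z,s)=\sum_{k\ge j}m_k^{-1}\log|\pm z-b_k^\pm(\eta,s)|$$
increase a.e.\ to $0$ as $j\to\infty$. Define
$$\phi_j^+=\max\{\log|y|,\ \log|x|+V_j^+(y/x,z,s)\}\quad\text{if }|y|<2|x|,$$
and $\phi_j^+=\log|y|$ if $|y|>|x|$. The two definitions agree on the overlap, and $\phi_j^+$ extends as a psh function across $\{x=y=0\}$. Define $\phi_j^-$ in the same way, using $V_j^-$ and interchanging $x$ and $y$. Both sequences increase a.e.\ to $\ell$.

For constants $0=C_1<C_2<\cdots$ tending to $\infty$, to be chosen below, set
$$u_0=\sup_j(\phi_j^+-C_j),\qquad u_1=\sup_j(\phi_j^--C_j).$$
The function $u_0$ is psh, being the decreasing limit of the functions $\max\{\max_{j\le k}(\phi_j^+-C_j),\ell-C_{k+1}\}$. It satisfies
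\begin{equation}\label{bounds}
\log|y|\le u_0\le\max\{\phi_k^+,\ \ell-C_{k+1}\}\le\ell ,
\end{equation}
and the same holds for $u_1$ with $\log|x|$ and $\phi_k^-$.

Fix a ball $B$ centred at $0$ inside the polydisc. In $B$ we have $g_{u_0}\ge\phi_j^+$ for all $j$, so $g_{u_0}\ge\ell$. By (\ref{bounds}) and Corollary~\ref{idem}, $g_{u_0}=g_\ell$. Likewise $g_{u_1}=g_\ell$. By Theorem~\ref{conn}, it remains to show that $g_{P(u_0,u_1)}\ne g_\ell$.

\smallskip
{\sl Discs on which the singularities separate.} Fix $k$, and write $m,\delta,c$ for $m_k,\delta_k,c_k(s)$. For $0<|\alpha|\le\frac1{20}$, $|\kappa|\le1$ and $|s|\le r_k$, put
$$f(\zeta)=\bigl(\alpha(\zeta+\delta)\,c\,e^{\kappa(\zeta^2-\delta^2)^m},\ \alpha(\zeta-\delta),\ \zeta,\ s\bigr).$$
Near $\zeta=\delta$, the ratio $\eta=y/x$ satisfies $c\eta=\frac{\zeta-\delta}{\zeta+\delta}+O((\zeta-\delta)^{m+1})$. Therefore
$$b_k^+=\delta\,\frac{1+c\eta}{1-c\eta}+O(\eta^m)=\zeta+O((\zeta-\delta)^m).$$
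Similarly, $b_k^-(x/y,s)=-\zeta+O((\zeta+\delta)^m)$ near $\zeta=-\delta$. Hence there is $M_k>1+\log(1/\delta)$, independent of $\alpha,\kappa,s$, such that
$$\phi_k^\pm\circ f\le\log|\zeta\mp\delta|+M_k\quad\text{for }|\zeta\mp\delta|\le e^{-M_k}.$$
We choose $C_{k+1}>\max\{C_k,kM_k\}$.

Take $0<\rho<\frac12$ so that $B$ contains the polydisc of radius $\rho$. Fix $r=1/j<\rho$, and from now on consider only large $k$ with $r_k=r$. Then $f$ maps $\rho\D$ into that polydisc.

Let $w\in\PSH^-(B)$ satisfy $w\le P(u_0,u_1)+K$. By (\ref{bounds}), $w\circ f\le K+M_k-C_{k+1}$ on both discs $|\zeta\mp\delta|\le e^{-C_{k+1}}$. On their boundaries, the two-pole Green function
$$\Gamma_k(\zeta)=\log\Bigl|\frac{\rho^2(\zeta^2-\delta^2)}{\rho^4-\delta^2\zeta^2}\Bigr|$$
of $\rho\D$ is at least $-C_{k+1}-M_k$. By the maximum principle, outside these two discs,
\begin{equation}\label{two}
w\circ f\le a_k\Gamma_k,\qquad\text{where } a_k=\frac{C_{k+1}-M_k-K}{C_{k+1}+M_k}\longrightarrow1 .
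\end{equation}

\smallskip
{\sl Passing to an open set.} Fix $(x,y,z)$ with
\begin{equation}\label{open}
0<|z|<\rho/2,\qquad|z|/80<|y|<|z|/40,\qquad|x/y-1|<1/4 .
\end{equation}
For large $k$, put
$$\alpha=\frac y{z-\delta},\qquad t_k=\log\frac{x(z-\delta)}{y(z+\delta)},\qquad e_k=|z^2-\delta^2|^m.$$
Then $|\alpha|\le\frac1{20}$, $|t_k|<\frac12$ and $e_k<\frac12$. If $|\gamma_k(s)-t_k|\le e_k$, then $|s|\le r$, and $f(z)=(x,y,z,s)$ for a suitable $\kappa$ with $|\kappa|\le1$.

The function $W(t)=\max\{w(x,y,z,s):\ \gamma_k(s)=t\}$ is subharmonic (or $-\infty$) and nonpositive for $|t-t_k|<R_k:=(\rho/r)^{N_k}-1$. By (\ref{two}), it is at most $a_k\Gamma_k(z)$ for $|t-t_k|\le e_k$. The three circles theorem gives, for all $|s|\le r$,
$$w(x,y,z,s)\le\max_{|t-t_k|\le2}W(t)\le a_k\Gamma_k(z)\,\frac{\log(R_k/2)}{\log(R_k/e_k)} .$$
Since $N_k/m_k\to\infty$, the right-hand side tends to $2\log|z/\rho|$.

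Thus $g_{P(u_0,u_1)}\le2\log|z/\rho|$ on the open set defined by (\ref{open}) and $|s|<r$. On the same set, $g_\ell\ge\ell\ge\log(|z|/80)$. The two functions therefore differ where $|z|<\rho^2/80$.
\end{proof}

\section{Open questions}

I. {\sl Low dimensions.} Theorem~\ref{germ} uses four variables. {\it For germs in $\C^2$ or $\C^3$, does equality of the residual functions imply geodesic connectivity in a smaller neighbourhood?}

\medskip
II. {\sl Large boundary loci.} If $BL(u_0)\cup BL(u_1)$ is not pluripolar, Theorem~\ref{conn} gives a geodesic only after shrinking the domain. {\it What must be added to condition (c) to obtain one in all of $D$?}

\medskip
III. {\sl Special discs.} The discs of Theorem~\ref{disc} come from an infinite iteration, and we have no control over their singular measures beyond the total mass. {\it For which singularities do atomic measures suffice, and when is the supremum in (\ref{formula}) attained?}

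\end{document}
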